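# Logarithmic level repulsion in the trapped three-body problem with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three contact-interacting particles in a spherical harmonic trap were recently reported to show the quartic level repulsion of the Gaussian symplectic ensemble (GSE), although the system has no symplectic symmetry. We determine the high-energy level statistics of this system exactly at zero angular momentum. The result holds for every finite nonzero scattering length, for identical bosons, and for two fermions with an impurity of any mass. The levels are locally those of a quantum graph with two loops, joined by a Landau–Zener transition whose probability we obtain in closed form. The spacing distribution is explicit. It vanishes beyond twice the mean spacing and contains a delta peak at the mean spacing. Spacings below a small $S$ have probability proportional to $S/\ln(1/S)$, and the number variance is bounded. For vanishing interaction the unfolded levels become equally spaced. Neither the GSE nor the Rosenzweig–Porter model describes the high-energy spectrum.

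## I. Introduction

Random matrix theory classifies chaotic quantum systems by the frequency of small level spacings, $P(S)\propto S^\beta$ [1,2]. A spinless, time-reversal-invariant system is expected to have $\beta=1$. The GSE value $\beta=4$ normally requires an antiunitary symmetry that squares to $-1$, and this forces Kramers degeneracy.

The problem of three atoms with contact interactions in an isotropic trap is solvable at infinite scattering length [3,4] and can be treated numerically otherwise [5,6]. Kerin, Dietz and Brand [7] analyzed roughly a thousand levels with zero angular momentum. For weak interactions they found spacings, a form factor and a number variance close to those of the GSE, but no Kramers degeneracy. They fitted the dependence on the interaction with the Rosenzweig–Porter model and left open which symmetry is responsible. We know of no analytic result on these statistics at finite scattering length.

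In this work we derive the limiting joint distribution of any number of consecutive spacings. We treat the full zero-range Hamiltonian, without truncation or expansion in the interaction. The limit is not a random-matrix law, so no hidden symplectic symmetry is needed to explain it.

Several ingredients are known. The secular equation that we arrive at also describes a step potential in a box, and Dabaghian, Jensen and Blümel showed that its roots are separated by a periodic grid [8]. The computation of graph spacings from a flow on a torus is due to Barra and Gaspard [9], and a two-bond graph was treated in Ref. [10]. The phase-space version of Zener's formula [11], and its use in quantization rules, were developed in Refs. [12,13]. What is new is the reduction of the three-body problem to such a graph, the values of its parameters, and the resulting statistics.

## II. The model

We use the model of Ref. [7]. It consists of three identical bosons ($\eta=2$, $\kappa=1$), or of two identical fermions and an impurity ($\eta=-1$, $\kappa=m_{\rm fermion}/m_{\rm impurity}$). We set $\hbar=\omega=\mu=1$, where $\mu$ is the reduced mass of an interacting pair. The scattering length $a$ is then measured in oscillator lengths. Define
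$$
\cos K=\frac{\kappa}{1+\kappa},\qquad 0<K<\frac\pi2,\qquad g=\frac{2\eta}{\sin 2K}.
$$

The interacting states of the relative motion with zero angular momentum have the form $\psi=(1+\hat Q)\,u/(xy)$ [4,6]. Here $\hat Q$ enforces the exchange symmetry, and $x=R\sin\theta$ and $y=R\cos\theta$ are the lengths of the scaled Jacobi vectors. The function $u(R,\theta)$ solves the two-dimensional oscillator equation in the quadrant $0<\theta<\pi/2$ and vanishes at $\theta=\pi/2$. The Bethe–Peierls condition reads
$$
\partial_\theta u(R,0)+g\,u(R,K)=-\frac Ra\,w(R),\qquad w(R)\equiv u(R,0). \tag{1}
$$
Up to a constant factor, the squared norm is $\int \bar u\,(1+\eta T)u\,R\,dR\,d\theta$, where
$$
(Tu)(\theta)=\frac1{\sin2K}\int_{|\theta-K|}^{\min(\theta+K,\ \pi-\theta-K)}u(\theta')\,d\theta' .
$$
We take $u$ modulo the null vector of $1+\eta T$, which gives $\psi=0$ and does not contribute to Eq. (1).

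At unitarity ($1/a=0$) the problem separates [3,4]. One has $u=\sum_kF_k(R)\varphi_k(\theta)$, with orthonormal functions $\varphi_k\propto\sin[\alpha_k(\pi/2-\theta)]$ and
$$
\alpha_k\cos(\pi\alpha_k/2)=g\sin[\alpha_k(\pi/2-K)] .
$$
Thus $\alpha_k=2k+O(1)$, and $\varphi_k(0)$ is bounded. In channel $k$, the Hamiltonian $H_\infty$ is the radial two-dimensional oscillator with angular momentum $\alpha_k$. Its levels are $2q+\alpha_k+1$, $q=0,1,\dots$. The only exception is the bosonic Efimov channel, where $\alpha_0$ is imaginary and we fix an arbitrary three-body parameter.

For finite $a$, Eq. (1) is the boundary condition of the form sum
$$
H=H_\infty-\frac1{2a}\,\mathcal C^\dagger\mathcal C,\qquad \mathcal C\psi=w\in L^2(dR). \tag{2}
$$
Its precise definition is given in the appendix.

## III. Unfolding the spectrum

We unfold with
$$
\epsilon(E)=\frac{\cot^2(\pi E/2)}{4a^2},\qquad z(E)=\frac{4\epsilon(E)}{E}-1 . \tag{3}
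$$
The first formula is the high-energy form of the two-body quantization condition [14]. Cluster $N$ consists of the levels between $2N-\operatorname{sgn}a$ and $2N$ that have $0<\epsilon<N$. The variable $z$ runs essentially from $-1$ to $1$ across a cluster.

For fixed $a$ and $E$ near $2N$, we have $\epsilon\simeq[\pi a(2N-E)]^{-2}+{\rm const}$. This has the functional form fitted in Ref. [7].

As in that work, we pool the clusters, taking all levels with $0<E<\mathcal E$. By the *high-energy limit* we mean
$$
\mathcal E\to\infty,\qquad a\to a_*\in\mathbb R,\qquad |a|\,\mathcal E\to\infty . \tag{4}
$$
This includes every fixed finite $a\ne0$. It also includes weak interactions with $|a|\sqrt{\mathcal E}$ of order one or tending to zero, for which $a_*=0$.

## IV. Level-spacing statistics

For $|z|<\cos K$ define
$$
\Gamma(z)=4\pi\eta^2a_*^2\left[\frac{1+z}{\sin2K\,\sqrt{1-z^2/\cos^2K}}\right]^3,\qquad r=\sqrt{1-e^{-\Gamma}}, \tag{5}
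$$
$$
\ell(z)=\frac2\pi\arcsin\frac{|z|\tan K}{\sqrt{1-z^2}},\qquad \ell'=1-\ell,\qquad\sigma=\ell'-\ell. \tag{6}
$$
For $|z|\ge\cos K$ put $r=0$. Consider the secular equation
$$
\cos(\pi\epsilon+\Theta_1)=r\cos(\pi\sigma\epsilon+\Theta_2). \tag{7}
$$

At the extrema of the left side, the difference of the two sides alternates in sign. At a root, the left side is steeper than the right side, since $r<1$ and $|\sigma|\le1$. There is therefore exactly one root, a simple one, in each unit cell between consecutive extrema [8]. For almost every $z$, either $r=0$ or $\sigma$ is irrational. The statistics of the roots then do not depend on the phases $\Theta_1,\Theta_2$.

**Theorem.** *In the limit (4) there are $[1+o(1)]\,\mathcal E^2/8$ levels, and all but $o(\mathcal E^2)$ of them belong to clusters. For every $m$, the joint distribution of $m$ consecutive unfolded spacings converges weakly to that of the roots of Eq. (7), averaged uniformly over $-1<z<1$. This holds for fermions with any $\kappa>0$ and for bosons with any three-body parameter.*

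The proof is in the appendix, and its physical content is as follows. A typical eigenstate lives on a one-parameter family of orbits in which the interacting pair has energy $E(1+z)/2$. If $|z|<\cos K$, the family passes two points at which another interacting pair has the same energy. There the role of the interacting pair is handed over with Landau–Zener probability $r^2$. The family thus becomes a graph with two loops, of lengths $\ell$ and $\ell'$. If $|z|>\cos K$, no such points exist and the levels are equally spaced.

**Corollary.** *For $a_*=0$ the limiting spacing distribution is $P(S)=\delta(S-1)$. For $a_*\neq0$ it is*
$$
P(S)=\frac{\delta(S-1)}{1+\kappa}+\frac12\int_{-\cos K}^{\cos K}P(S|z)\,dz . \tag{8}
$$
*The density $P(S|z)$ vanishes unless $0<S<2$ and $G>e^{-\Gamma}$. In that range*
$$
P(S|z)=\frac{G\,V_+^2-(G-e^{-\Gamma})V_-^2}{2\sin(\pi\ell S)\sin(\pi\ell' S)\sqrt{G\,(G-e^{-\Gamma})}}, \tag{9}
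$$
*where*
$$
G=\sin^2\frac{\pi S}2-r^2\sin^2\frac{\pi\sigma S}2,\qquad V_\pm=\ell\sin(\pi\ell'S)\pm\ell'\sin(\pi\ell S).
$$
*As $S\to0$,*
$$
\int_0^SP(S')\,dS'\sim\frac{1+3\cos^2K}{3\sin^4K\cos^2K}\;\frac{\eta^2a_*^2\,S}{\ln(1/S)} . \tag{10}
$$

For equal masses the first factor in Eq. (10) is $112/27$, and the delta peak carries half of all spacings. In the GSE the left side of Eq. (10) is of order $S^5$. The true repulsion is only logarithmic, and so is weaker than in any of the three Gaussian ensembles. The delta peak and the absence of spacings above $2$ also exclude the Poisson law and the Rosenzweig–Porter distributions, all of which have densities with unbounded support.

## V. Long-range correlations

The proof also shows that the number of levels in a randomly placed window of unfolded length $L$ converges in distribution to the corresponding number of roots. With one root in each unit cell, this number differs from $L$ by less than $2$. The number variance of the limiting statistics therefore obeys
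$$
\Sigma^2(L)\le4\qquad\text{for all }L,
$$
whereas it grows like $\ln L$ in the GSE [2].

A fraction $1/(1+\kappa)$ of the spectrum is equally spaced in the limit. It contributes delta peaks to the spectral form factor at integer multiples of the Heisenberg time. The first peak lies exactly where the GSE form factor has its logarithmic singularity.

## VI. Discussion

The high-energy statistics at finite scattering length are those of an explicit two-loop graph. As $a_*\to0$, we have $r\to0$ for each $z$, and the spacing distribution contracts to $S=1$. As $|a_*|\to\infty$, we have $r\to1$ for $|z|<\cos K$, and the levels there form two superposed equally spaced sequences.

The limiting law has the qualitative features that pointed to the GSE in Ref. [7]. For weak interactions its spacings are concentrated near $S=1$, its number variance is small, and its form factor peaks at the Heisenberg time. It is natural to read those data as a finite-energy approach to this law. That reading is an interpretation: we prove no rate of convergence, and we do not reproduce histograms drawn from the lowest few dozen clusters. The theorem does show that agreement with the GSE cannot persist as more levels are included. It does not cover nonzero angular momentum, unitarity itself, or interactions as weak as $|a|\lesssim1/\mathcal E$.

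## Appendix

We use the standard semiclassical calculus in one dimension [15]. This comprises composition and commutators, elliptic inverses, functional calculus, Egorov's theorem, limit measures, and the quantization of local canonical maps by microlocally unitary operators. We pass to subsequences freely. The sign $\lesssim$ hides constants independent of $\mathcal E$.

### 1. Comparison with the unitary spectrum

For $\Lambda\ge2$ and real channels, $\sum_k(\alpha_k^2/R^2+\Lambda)^{-1}\lesssim R\Lambda^{-1/2}$. The Cauchy–Schwarz inequality applied to $w=\sum_k\varphi_k(0)F_k$ then gives
$$
\|\mathcal C\psi\|^2\lesssim\Lambda^{-1/2}\langle\psi,(H_\infty+\Lambda)\psi\rangle . \tag{A1}
$$
An eigenstate $\Psi$ of $H_\infty$ in a real channel $k$ has $\|\mathcal C\Psi\|^2\lesssim\langle R^{-1}\rangle\le\langle R^{-2}\rangle^{1/2}=\alpha_k^{-1/2}$. Summing over real channels,
$$
\sum_{E_\Psi\le\Lambda}\|\mathcal C\Psi\|^2/E_\Psi\lesssim\Lambda^{1/2}. \tag{A2}
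$$

The Efimov levels have asymptotic spacing $2$ as $E\to+\infty$ and are geometrically spaced as $E\to-\infty$ [4]. In the first case, the WKB amplitude bound $|F|^2\lesssim(1+R\sqrt E)^{-1}$ on $R<\sqrt E$ gives $\langle R^{-1}\rangle\lesssim E^{-1/2}\ln E$. In the second, $F$ approaches a Macdonald function of $\sqrt{2|E|}\,R$, so $\langle R^{-1}\rangle\lesssim|E|^{1/2}$. For this channel, therefore,
$$
\sum\|\mathcal C\Psi\|^2/(|E_\Psi|+\Lambda)\lesssim\Lambda^{-1/2}\ln\Lambda . \tag{A3}
$$

Put $M=|H_\infty-i\Lambda|^{-1/2}$ and $B=|2a|^{-1/2}\mathcal CM$. By these bounds $B$ is compact, and $\|B\|^2\lesssim|a|^{-1}\Lambda^{-1/2}\ln\Lambda$. For large $\Lambda$, the form sum (2) is defined by the usual factorized resolvent [16],
$$
(H-i\Lambda)^{-1}=M\,[W-\operatorname{sgn}(a)B^\dagger B]^{-1}M , \tag{A4}
$$
where $W=(H_\infty-i\Lambda)M^2$ is unitary. Compactness extends the formula to all $\Lambda>0$. Taking $\Lambda=\mathcal E^3$ shows that, for normalized eigenfunctions with $0<E<\mathcal E$, the norm $\|w\|$ is bounded by a power of $\mathcal E$.

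Call an operator *negligible* if it is the sum of one of norm $o(1)$ and one of rank $o(\mathcal E^2)$. Take $\Lambda=\mathcal E$ in $B$, and split the real channels at energy $\mathcal E^2$. By Eq. (A1), the upper part of $B$ has squared norm $\lesssim1/(|a|\mathcal E)\to0$. By Eqs. (A2) and (A3), the rest has squared Hilbert–Schmidt norm $\lesssim\mathcal E/|a|=o(\mathcal E^2)$. Hence $B$ is negligible. By Eq. (A4), so is the bounded operator
$$
D=(H/\mathcal E-i)^{-1}-(H_\infty/\mathcal E-i)^{-1}.
$$

Polynomial approximation extends this to $F(H/\mathcal E)-F(H_\infty/\mathcal E)$ for continuous $F$ of compact support. The min-max principle then gives, for fixed $0<c\le1$,
$$
\#\{0<E<c\,\mathcal E\}=c^2\mathcal E^2/8+o(\mathcal E^2), \tag{A5}
$$
because this holds for $H_\infty$. Bessel's inequality gives $\|D\psi\|=o(1)$ for all but $o(\mathcal E^2)$ of these eigenfunctions.

### 2. Reduction to one dimension

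On $L^2(dR/R)$ consider the Morse operator
$$
L_E=-(R\partial_R)^2+R^4-2ER^2 .
$$
Its bound states are $f_\alpha\propto R^\alpha e^{-R^2/2}L_q^\alpha(R^2)$, with eigenvalues $-\alpha^2$, where $\alpha=E-1-2q>0$. When normalized, they satisfy $\langle f_\alpha,R^2f_\alpha\rangle=\alpha$. Let $\hat\alpha=\sqrt{-L_E}$ on their span.

Set $h=1/E$, $\rho=\sqrt h\,R$ and $A=h\hat\alpha$, and let $\xi$ be the momentum conjugate to $\rho$. The symbol of $h^2L_E$ is $\rho^2(\xi^2+\rho^2-2)$. It is negative on the half disk $\Omega=\{\rho>0,\ \rho^2+\xi^2<2\}$. There we define
$$
Z=1-\rho^2-\xi^2,\qquad Y=\rho\sqrt{1+Z},\qquad X=\xi\sqrt{1+Z}.
$$
These map $\Omega$ onto the hemisphere $X^2+Y^2+Z^2=1$, $Y>0$. With $\{\xi,\rho\}=1$,
$$
\{Y,Z\}=2X,\qquad\{Y,X\}=-2Z,\qquad\{Z,X\}=2Y .
$$
The operator $A$ has symbol $Y$. Hence $e^{iK\hat\alpha}$ quantizes a rotation by $2K$ about the $Y$ axis.

A *cutoff* is a smooth function $0\le\chi\le1$ that vanishes near $0$ and equals $1$ outside a small neighborhood of $0$. The operator $\chi(A)$, extended by zero off the bound states, is pseudodifferential, with symbol $\chi(Y)$ compactly supported in $\Omega$. The bound states it contains are $O(h^\infty)$ outside a compact $\rho$ interval, even after multiplication by powers of $\rho$. Such weights are therefore harmless.

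A shift $\Delta E=O(1)$ of the energy changes $h^2L_E$ by a relatively bounded term of size $h\Delta E$. It thus changes smooth cut-off functions of $A$ by $O(h\Delta E)$. By Duhamel's formula, it changes $\chi(A)e^{i\theta\hat\alpha}$ by $O(\Delta E)$.

Let $\psi$ be an eigenfunction of energy $E$, and project $u$ on $f_\alpha$ with $\alpha$ large. No boundary term arises at $R=0$, whatever the three-body parameter. The projection solves $\hat u''+\alpha^2\hat u=0$ with $\hat u(\pi/2)=0$, so
$$
\hat u(\theta)=\frac{2}{\sqrt{\pi\alpha}}\,v_\alpha\cos(\alpha\theta+\vartheta),\qquad \vartheta\equiv-\frac{\pi E}2 \pmod \pi .
$$
We choose $|\vartheta|\le\pi/2$. This defines $v=\sum v_\alpha f_\alpha$, and Eq. (1) becomes
$$
\Big[\cos\vartheta\;A^{-1/2}\rho A^{-1/2}-a\sqrt E\sin\vartheta+agh^{1/2}A^{-1}\cos(K\hat\alpha+\vartheta)\Big]v=O(h^\infty). \tag{A6}
$$
Equations for $v$ are understood microlocally in $\Omega$, with errors in $L^2$ norm. The error in Eq. (A6) comes only from inserting a wider cutoff in front of $w$, whose norm is polynomially bounded. The symbol of $A^{-1/2}\rho A^{-1/2}$ is
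$$
\lambda(Z)=(1+Z)^{-1/2}.
$$

To relate $v$ to $\psi$, write $\chi(A)\psi=J_E\,\chi(A)v$, where
$$
J_E=\frac{2}{\sqrt\pi}\,\hat\alpha^{-1/2}\cos(\theta\hat\alpha+\vartheta)\,\tilde\chi(A)
$$
and $\tilde\chi=1$ on the support of $\chi$. We claim that
$$
J_E^\dagger J_E=\tilde\chi(A)^2+O(h). \tag{A7}
$$
The measure $R\,dR$ inserts the operator $\hat\alpha^{-1/2}R^2\hat\alpha^{-1/2}$ between the two cosines. This operator is bounded after the cutoff and has unit diagonal. Expand the cosines in exponentials.

- Terms with phase $e^{\pm i\theta(\alpha-\alpha')}$ integrate exactly to the diagonal, because $\alpha-\alpha'$ is an even integer.
- Terms with phase $e^{\pm i\theta(\alpha+\alpha')}$ are $O(h)$, by an integration by parts in $\theta$.
- The term containing $T$ is $O(h)$, because $T\cos(\alpha\theta+\vartheta)=O(1/\alpha)$.

This proves Eq. (A7). In particular, $\chi(A)v$ is bounded. Also, $J_E$ is Lipschitz in $E$ up to an overall sign.

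### 3. Typical eigenfunctions

**Lemma 1.** *Given $\delta>0$, one can discard $O(\delta\mathcal E^2)$ eigenfunctions so that, for large $\mathcal E$, the retained ones have $E\ge\delta\mathcal E$ and the following properties.*

*(a) Uniformly, $\limsup\|\psi-\chi(A)\psi\|\to0$ as $\chi$ increases to $1$.*

*(b) They belong to clusters, with $z$ in a fixed compact subset of $(-1,1)$.*

*(c) At most $C_\delta\,d\,\mathcal E^2+o(\mathcal E^2)$ of them have $z$ in a given interval of length $d$.*

*Proof.* Let $\Pi_\nu$ project on the eigenstates of $H_\infty$ with $|E|\le2\mathcal E$ and $|\alpha_k|<\nu\mathcal E$. Its rank is $\lesssim\nu\mathcal E^2$ for $\nu\ge1/\mathcal E$. Discard $\psi$ in each of three cases:

- $E<\delta\mathcal E$;
- $\psi$ is one of the $o(\mathcal E^2)$ exceptions to $\|D\psi\|=o(1)$;
- $\|\Pi_\nu\psi\|^2>\nu^{1/2}/\delta$ for some $\nu=4^{-n}\ge1/\mathcal E$, $n=0,1,\dots$.

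By Eq. (A5) and Bessel's inequality, this removes $O(\delta\mathcal E^2)$ states.

Since $D\psi\to0$, a retained $\psi$ lies, up to $o(1)$, in the spectral subspace $|H_\infty-E|=o(\mathcal E)$. In a real channel $k$, the classical energy curve is $Y=h\alpha_k$. If $\chi=1$ on $[\nu/2,\infty)$, then $\chi(A)$ acts as $1+o(1)$ on the components with $\alpha_k\ge\nu\mathcal E$, uniformly in $k$. Its norm on $L^2(R\,dR)$ is at most $1+o(1)$. Thus $\limsup\|\psi-\chi(A)\psi\|\le2\nu^{1/4}\delta^{-1/2}$, which is (a).

Along any sequence of retained states, (a) and Eq. (A7) show that the limit measure of $v$ has mass $1$ in $\Omega$. Divide Eq. (A6) by $|\cos\vartheta|+|a\sin\vartheta|\sqrt E$. The last term then becomes $O(h^{1/2})$. By ellipticity, the measure is supported where $\lambda(Z)=\lim a\sqrt E\tan\vartheta$. This limit must therefore lie in the range $(2^{-1/2},\infty)$ of $\lambda$. When $a\tan\vartheta>0$, Eq. (3) gives $a\sqrt E\tan\vartheta=\lambda(z)$. This proves (b), and shows that $v$ concentrates on the arc $Z=z$.

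For (c), fix $\chi$ with $\|\psi-\chi(A)\psi\|\le1/8$. Choose a symbol $\zeta$ with $\int\zeta^2\lesssim d$ that equals $1$ near the relevant arcs within the support of $\chi(Y)$. Let $E'$ be the point nearest to $E$ on a grid with a small fixed step. Then $\psi$ is within $1/4$ of $J_{E'}{\rm Op}(\zeta)\chi(A)v$. Hence $\|[J_{E'}{\rm Op}(\zeta)]^\dagger\psi\|\ge3/8$. The squared Hilbert–Schmidt norm of $J_{E'}{\rm Op}(\zeta)$ is at most $C_\delta\,d\,\mathcal E$. Applying Bessel's inequality at each of the $O(\mathcal E)$ grid points gives (c). ∎

### 4. The levels in one window

**Lemma 2.** *Take finitely many orthonormal retained eigenfunctions in one cluster. Suppose that their unfolded energies, measured from a reference energy in that cluster, converge to finite values $\epsilon_j$. Suppose also that the reference value of $z$ converges to a point other than $0$ and $\pm\cos K$. Then the $\epsilon_j$ are distinct roots of Eq. (7), for one common pair of phases.*

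*Proof.* Use the values of $h$, $A$ and $\vartheta$ at the reference energy. By Eq. (3), the energies differ from it by $O(h)$, and the values of $\tan\vartheta$ differ by a relative amount $O(h)$. Dividing Eq. (A6) by $\cos\vartheta$ gives
$$
\big[P+h^{1/2}b(A)(U+U^{-1})\big]v_j=4h\lambda'(z)\,\epsilon_jv_j+o(h). \tag{A8}
$$
Here $P$ is self-adjoint with symbol $p=\lambda(Z)-\lambda(z)$, and
$$
U=e^{i(K\hat\alpha+\vartheta)},\qquad b(Y)=\frac{ag}{2Y\cos\vartheta},\qquad\frac{a^2}{\cos^2\vartheta}=a^2+h\lambda(z)^2\to a_*^2 .
$$
Let $\mu_{ij}$ be the joint limit measures, defined by $\int\zeta\,d\mu_{ij}=\lim\langle v_i,{\rm Op}(\zeta)v_j\rangle$. By Lemma 1(a), Eq. (A7) and the continuity of $J_E$,
$$
\mu_{ij}(\Omega)=\delta_{ij}. \tag{A9}
$$
These measures are supported on the arc
$$
(\rho,\xi)=\sqrt{1-z}\,(\sin\pi s,\cos\pi s),\qquad0<s<1 .
$$
The flow of $p$ traverses it at the constant speed $\dot s=2|\lambda'(z)|/\pi$.

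Put $v^{(m)}=U^mv$. Since $U$ commutes with $A$,
$$
P_mv^{(m)}+h^{1/2}b\,\big(v^{(m+1)}+v^{(m-1)}\big)=O(h). \tag{A10}
$$
By Egorov's theorem, the symbol $p_m$ of $P_m=U^mPU^{-m}$ is $p$ composed with a rotation by $2mK$. Where $p_m\neq0$, we have $v^{(m)}=O(h^{1/2})$.

On the arc, $p_{\pm1}$ vanishes when $z\cos2K\pm X\sin2K=z$, that is, at $X=\pm z\tan K$. These two *crossings* lie in $\Omega$ exactly when $|z|<\cos K$. The rotation by $2K$ takes one to the other. At both, $Y=\sqrt{1-z^2/\cos^2K}$. Since $X=\sqrt{1-z^2}\cos\pi s$, their separation in $s$ is the $\ell$ of Eq. (6). As $z\neq0$, the symbols $p_{\pm2}$ have only finitely many zeros on the arc.

*Away from the crossings.* Here $Pv_j=O(h)$. Choose canonical coordinates $(t,\tau)$ with $p=\tau$, quantize this change of coordinates, and localize. The equation becomes $\partial_t\Xi_j=O(1)$ in $L^2$. A subsequence of the $\Xi_j$ thus converges uniformly. Therefore $\mu_{ij}=\Phi_{ij}(s)\,ds$, where the matrix $\Phi$ is continuous, nonnegative and of rank at most one.

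Where also $p_{\pm2}\ne0$, Eq. (A10) gives $v^{(\pm1)}=-h^{1/2}{\rm Op}(b/p_{\pm1})v+O(h)$. The exchange term in Eq. (A8) is then $h$ times a self-adjoint pseudodifferential operator, up to $o(h)$. It does not contribute to commutators at order $h$. Commuting Eq. (A8) with ${\rm Op}(\zeta)$ gives
$$
-i\int\{p,\zeta\}\,d\mu_{ij}=4\lambda'(z)(\epsilon_i-\epsilon_j)\int\zeta\,d\mu_{ij},
$$
that is, $\Phi_{ij}'=-2\pi i(\epsilon_j-\epsilon_i)\Phi_{ij}$. Continuity carries this across the zeros of $p_{\pm2}$. On each segment of the arc cut out by the crossings, we conclude that
$$
\Phi_{ij}=\bar c_ic_j,\qquad c_j(s)\propto e^{-2\pi i\epsilon_js}. \tag{A11}
$$

*At the crossings.* Consider the zero of $p_1$ on the arc. There $p_{-1}$ and $p_2$ are nonzero, so Eq. (A10) closes on $v^{(0)}$ and $v^{(1)}$ with errors $O(h)$. The function $v^{(1)}$ represents $v$ near the other crossing. Moreover,
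$$
|\{p_0,p_1\}|=2Y\lambda'(z)^2\sin2K\neq0 .
$$

Put $\tilde p_0=p_0$ and $\tilde p_1=\int_0^{p_1}dp_1/|\{p_0,p_1\}|$, the integral being taken at fixed $p_0$. These two functions have bracket $\pm1$. After exchanging labels if necessary, we may write $\tilde p_{0,1}=\tau\pm t/2$ with $(t,\tau)$ canonical. Also $p_m=e_m\tilde p_m$ with $e_m>0$.

Quantize this change of coordinates, localize, and multiply $v^{(m)}$ by ${\rm Op}(e_m^{1/2})$. The resulting functions satisfy
$$
{\rm Op}(\tilde p_m)\Xi_m+h^{1/2}{\rm Op}\big(b/\sqrt{e_0e_1}\big)\Xi_{1-m}=O(h),\qquad m=0,1 .
$$
Expand $b/\sqrt{e_0e_1}=\gamma+\beta_0\tilde p_0+\beta_1\tilde p_1$, with $\gamma$ constant. In equation $m$, the term with $\tilde p_{1-m}$ is $O(h)$, because ${\rm Op}(\tilde p_{1-m})\Xi_{1-m}=O(h^{1/2})$. The term with $\tilde p_m$ is removed by substituting $\Xi_m\to\Xi_m+h^{1/2}{\rm Op}(\beta_m)\Xi_{1-m}$. Hence
$$
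ih\,\partial_t\Xi=\begin{pmatrix}t/2&\gamma\sqrt h\\ \gamma\sqrt h&-t/2\end{pmatrix}\Xi+O_{L^2}(h). \tag{A12}
$$
Since $\lambda'(z)^2=1/[4(1+z)^3]$,
$$
2\pi\gamma^2=\frac{2\pi b^2}{|\{p_0,p_1\}|}\to\frac{\pi a_*^2g^2(1+z)^3}{Y^3\sin2K}=\Gamma(z).
$$

Without the remainder, Eq. (A12) is Zener's system in the variable $t'=t/\sqrt h$ [11]. Its solutions have the following behavior. As $t'\to\pm\infty$, the two components approach constants times $\exp[-i(t'^2/4+\gamma^2\ln|t'|)]$ and its complex conjugate. The unitary matrix relating the constants at the two ends has diagonal entries of modulus $e^{-\pi\gamma^2}$.

The propagator is unitary. By Duhamel's formula, the remainder therefore changes $\Xi$ by $O(\sqrt d)$ over an interval of length $d$. It follows that $\Xi$ is uniformly bounded, so $\mu_{ij}$ has no atom at a crossing.

For $t\ne0$, the products $\bar\Xi_{m,i}\Xi_{m,j}$ converge to $\dot s\,\Phi_{ij}$ on branch $m$. Indeed, the factor $e_m$ converts $dt$ to the time of the flow of $p_m$. Propagate from $t=-d$ to $t=d$, let $h\to0$, and then let $d\to0$. If $s_1<s_2$ are the crossings, this gives
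$$
\begin{pmatrix}c_j(s_1^+)\\c_j(s_2^+)\end{pmatrix}=\mathsf S\begin{pmatrix}c_j(s_1^-)\\c_j(s_2^-)\end{pmatrix},\qquad|\mathsf S_{11}|^2=e^{-\Gamma}, \tag{A13}
$$
where $\mathsf S$ is unitary and independent of $j$.

*At the ends of the arc.* Equation (A6) is not semiclassical at $Y=0$, but orthogonality supplies the missing condition. By Eq. (A9), $\int_0^1\bar c_ic_j\,ds=\delta_{ij}$. By Eq. (A11), the integral of $(\bar c_ic_j)'$ over all segments is then $-2\pi i(\epsilon_j-\epsilon_i)\delta_{ij}=0$. The boundary terms at the crossings cancel, since $\mathsf S$ is unitary. Thus
$$
\bar c_i(1)c_j(1)=\bar c_i(0)c_j(0)\qquad\text{for all }i,j .
$$
Hence $c_j(0)=e^{i\Theta}c_j(1)$, with one phase $\Theta$ for all $j$.

*The secular equation.* Without crossings, this last condition is Eq. (7) with $r=0$. With crossings, the nonzero vector $(c_j(s_1^+),c_j(s_2^+))$ is fixed by a unitary $2\times2$ matrix. By Eqs. (A11) and (A13), that matrix has diagonal entries $re^{i\phi_1}$, $re^{i\phi_2}$ and determinant $e^{i(\phi_1+\phi_2)}$, where
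$$
\phi_1=-2\pi\ell\epsilon_j+{\rm const},\qquad\phi_2=-2\pi\ell'\epsilon_j+{\rm const}.
$$
Therefore
$$
1-r\,(e^{i\phi_1}+e^{i\phi_2})+e^{i(\phi_1+\phi_2)}=0,
$$
which is Eq. (7). Since $r<1$, the matrix is not the identity, so each root has only one solution $c$ up to a factor. The $c_j$ are orthonormal, and so the $\epsilon_j$ are distinct. ∎

### 5. Proof of the theorem

The number of levels follows from Eq. (A5), and their membership in clusters from Lemma 1(b). It remains to show that almost every root corresponds to a level.

Divide each range $0<\epsilon<N$ into blocks of length $L$. There are $[1+o(1)]\,\mathcal E^2/(8L)$ blocks, and their values of $z$ are asymptotically uniform on $(-1,1)$. Drop the blocks with $2N<\delta\mathcal E$, and those with $z$ near $0$, $\pm\cos K$ or $\pm1$. By Lemma 1(c), the neighborhoods can be chosen, independently of $L$, so that only a fraction $O(\delta)$ of the blocks and of the retained levels is lost.

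For large $\mathcal E$, each remaining block contains at most $L+2$ retained levels. These lie within $o(1)$ of distinct roots of Eq. (7), for some phases depending on the block. Both statements hold uniformly over the blocks, since a sequence of counterexamples would have a subsequence contradicting Lemma 2.

The blocks contain at most $(1+2/L)[1+o(1)]\,\mathcal E^2/8$ roots in total. They contain at least $[1-O(\delta)]\,\mathcal E^2/8$ retained levels. Hence all but a fraction $O(\delta+1/L)$ of the roots are matched to levels, and all but a fraction $O(\delta)$ of the levels are matched to roots.

Each unmatched point or block boundary affects $O(m)$ strings of $m$ consecutive spacings. The averages of a bounded continuous function of such strings, over levels and over roots, therefore differ by $O(m\delta+m/L)+o(1)$. The same reasoning applies to the number of levels in a window of fixed length.

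For irrational $\sigma$, the flow $\epsilon\mapsto(\pi\epsilon+\Theta_1,\pi\sigma\epsilon+\Theta_2)$ on the torus is uniquely ergodic. The average over the roots in a block then converges as $L\to\infty$, uniformly in the phases [9]. For $r=0$ the average is independent of the phases from the outset. Let $\mathcal E\to\infty$, then $L\to\infty$ using dominated convergence in $z$, and finally $\delta\to0$. ∎

### 6. Proof of the corollary

If $r=0$, all spacings equal $1$. This settles the case $a_*=0$. For $a_*\ne0$ it gives the delta peak, with weight $1-\cos K=1/(1+\kappa)$.

Now let $0<r<1$. With one root per unit cell, nearest neighbors are less than $2$ apart and third neighbors are more than $2$ apart. A pair at distance $S<2$ is therefore a nearest-neighbor pair exactly when the secular function has slopes of opposite sign at the two roots.

Let $(\phi,\phi')$ be the point of the torus at the midpoint of the pair, and put $\omega=\pi S/2$. The two root conditions are $F_\pm=\cos(\phi\pm\omega)-r\cos(\phi'\pm\sigma\omega)=0$. Equivalently,
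$$
\cos\omega\cos\phi=r\cos\sigma\omega\cos\phi',\qquad\sin\omega\sin\phi=r\sin\sigma\omega\sin\phi' .
$$
Write $G_1=G-e^{-\Gamma}$ and $\Delta=r^2\sin(\pi\ell S)\sin(\pi\ell'S)$, and note that $\Delta=G\cos^2\omega+G_1\sin^2\omega$. Eliminating $\phi$ gives
$$
\cos^2\phi'=\frac{G\cos^2\omega}{\Delta},\qquad\sin^2\phi'=\frac{G_1\sin^2\omega}{\Delta}.
$$
There are four solutions if $GG_1>0$ and none if $GG_1<0$. At each solution,
$$
\left|\frac{\partial(F_+,F_-)}{\partial(\phi,\phi')}\right|=2\sqrt{GG_1},\qquad \partial_\epsilon F_+\,\partial_\epsilon F_-=-\frac{\pi^2r^2\,(GV_+^2-G_1V_-^2)}{\Delta}.
$$
Since $V_+^2-V_-^2$ has the sign of $\Delta$, the product of the slopes is negative for $G_1>0$ and positive for $G<0$. The density of pairs is the torus average of $\delta(F_+)\delta(F_-)\,|\partial_\epsilon F_+\partial_\epsilon F_-|$. On $G_1>0$ this is Eq. (9).

For small $S$, use $G=e^{-\Gamma}\sin^2\omega+\Delta$. Uniformly in $z$,
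$$
G=cS^2[1+O(S^2)],\qquad \partial_SG=2cS[1+O(S^2)],\qquad\pi^2\ell\ell'\le c\le\pi^2/4 .
$$
Equation (9) becomes $P(S|z)=2\ell\ell'\sqrt{G/G_1}\,[1+O(S^2)]$. Integrating with $G$ as the variable gives
$$
\int_0^SP(S'|z)\,dS'=2\ell\ell'S\,\big(1-e^{-\Gamma}/G\big)_+^{1/2}\,[1+O(S^2)] .
$$

Put $n=\ln(1/S)$. The square root vanishes unless $\Gamma\ge2n-O(1)$, which confines $z$ to neighborhoods of $\pm\cos K$. There, in terms of $Y=\sqrt{1-z^2/\cos^2K}\to0$,
$$
|dz|\sim Y\cos K\,dY,\qquad\ell'\sim\frac{2Y}{\pi\sin K},\qquad\Gamma\sim\frac{\Gamma_\pm}{Y^3},\qquad\Gamma_\pm=\frac{4\pi\eta^2a_*^2(1\pm\cos K)^3}{\sin^32K}.
$$
For any fixed $\delta>0$, the square root tends to $1$ where $\Gamma>(2+\delta)n$ and $Y>1/n$. The range $Y<1/n$ contributes only $O(S/n^3)$. Hence
$$
\int_0^SP(S')\,dS'\sim S\sum_\pm\frac{2\cot K}{\pi}\int_0^{(\Gamma_\pm/2n)^{1/3}}Y^2\,dY=\frac{(\Gamma_++\Gamma_-)\cot K}{3\pi}\,\frac Sn ,
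$$
which is Eq. (10). ∎

## References

1. O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).
2. M. L. Mehta, *Random Matrices* (Academic Press, London, 1990).
3. V. N. Efimov, Sov. J. Nucl. Phys. **12**, 589 (1971).
4. F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).
5. J. P. Kestner and L.-M. Duan, Phys. Rev. A **76**, 033611 (2007).
6. X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. A **82**, 023619 (2010).
7. A. D. Kerin, B. Dietz, and J. Brand, *Quartic level repulsion in a quantum chaotic three-body system without symplectic symmetry*, arXiv:2510.06772.
8. Yu. Dabaghian, R. V. Jensen, and R. Blümel, *One-dimensional quantum chaos: Explicitly solvable cases*, arXiv:quant-ph/0108054.
9. F. Barra and P. Gaspard, *On the level spacing distribution in quantum graphs*, J. Stat. Phys. **101**, 283 (2000).
10. H. Schanz and U. Smilansky, *Spectral statistics for quantum graphs: Periodic orbits and combinatorics*, arXiv:chao-dyn/9904007.
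11. C. Zener, Proc. R. Soc. London A **137**, 696 (1932).
12. Y. Colin de Verdière, M. Lombardi, and J. Pollet, *The microlocal Landau-Zener formula*, Ann. Inst. H. Poincaré Phys. Théor. **71**, 95 (1999).
13. Y. Colin de Verdière, *Bohr-Sommerfeld phases for avoided crossings*, mp_arc 04-288 (2004).
14. T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).
15. M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012).
16. T. Kato, Math. Ann. **162**, 258 (1966).
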